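\documentclass[prl,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\mb}{\bar m}
\newcommand{\mf}{{\rm mf}}
\newcommand{\EF}{E_{\rm FG}}
\newcommand{\Rea}{{\rm Re}\,}
\begin{document}

\title{Rigorous bounds on the equation of state of mass-imbalanced resonant Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the ground-state energy of the unitary Fermi gas at real and imaginary mass imbalance which are uniform in the thermodynamic and zero-range limits. First, a dispersion inequality turns sign-problem-free data at imaginary imbalance into an upper bound on the physical equation of state, with no ansatz and no assumption about phase transitions. Second, at fixed reduced mass the energy at large imaginary imbalance is asymptotically no lower than that of BCS mean-field theory. Since the true Bertsch parameter lies below its mean-field value, a quantitative form of this statement implies that a real mass imbalance lowers the energy at least quadratically. This disproves a proposed exact relation for the slope of the equation of state.
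\end{abstract}

\maketitle

{\it Introduction.--~}
Mixtures such as $^6$Li-$^{40}$K, $^{161}$Dy-$^{40}$K and $^6$Li-$^{53}$Cr have made the mass ratio an experimental parameter of strongly interacting Fermi gases~\cite{Exp}. On a broad resonance the two-body interaction supplies no length scale. Unless the mass ratio is large enough for few-body scales to enter~\cite{Petrov}, the energy at equal populations is then given by a single function $\xi(\mb)$ of $\mb=(m_\dn-m_\up)/(m_\dn+m_\up)$. Its value at the origin is the {\it Bertsch} parameter. BCS mean-field theory gives $\xi_\mf\approx0.5906$, far above the variational bound $0.390(1)$~\cite{Forbes}, the lattice result $0.372(5)$~\cite{CGSZ} and the measured value $0.376(4)$~\cite{Ku}.

Much less is known about the dependence on $\mb$. In mean-field theory only the reduced mass matters, so that $\xi(\mb)=\xi(0)/(1-\mb^2)$. Deviations from this form have been estimated from pairing fluctuations~\cite{Diener}. Fixed-node calculations give a reduction of about $5\%$ at mass ratio $6.5$~\cite{Gezerlis}, but a later fit found the correction of order $\mb^2$ to be compatible with zero~\cite{CGG}. Braun, Drut and Roscher~\cite{BDR} performed lattice simulations at imaginary $\mb$, where there is no sign problem~\cite{ImagMass}, and reached real $\mb$ through a Pad\'e fit. They also put forward the exact relation
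\begin{equation}
d\xi/d\mb^2\big|_{\mb=0}=\xi(0)\,,\label{eq:claim}
\end{equation}
according to which that correction vanishes identically. On the rigorous side, Goto recently proved stability and the existence of the thermodynamic limit for equal masses~\cite{Goto}.

In this work, we replace the fit by an inequality, Eq.~\eqref{eq:disp}, and prove a lower bound on the energy along the whole imaginary axis, Eq.~\eqref{eq:main}. Together they give the bound~\eqref{eq:real} on the physical equation of state. It shows that Eq.~\eqref{eq:claim} fails whenever $\xi(0)<\xi_\mf$. This last inequality is the only input that we take from simulations and experiment. To our knowledge, it had not been established that the correction of order $\mb^2$ is nonzero in the thermodynamic limit.

{\it Model and technique.--~}
We set $\hbar=(m_\up+m_\dn)/2=1$ and use a periodic cubic lattice with spacing $\ell$ and volume $V=L^3$, writing $\int_x=\ell^3\sum_x$. The dispersion $\varepsilon_k$ is either $k^2/2$ in the Brillouin zone or $\sum_i(1-\cos k_i\ell)/\ell^2$. The particle numbers are $N_\up=N_\dn=N/2$, with $N/V\to n$ fixed. For operators we abbreviate $|A|^2=A^\dagger A$ and $\Rea A=(A+A^\dagger)/2$.

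With $K_\sigma=\sum_k\varepsilon_kn_{k\sigma}$ and $b=\psi_\dn\psi_\up$, the Hamiltonian at unitarity is $H(\mb)/(1-\mb^2)$, where
\begin{align}
H(z)&=K_\up+K_\dn+zD-U\int_x|b|^2\,,\\
D&=K_\up-K_\dn\,,\qquad \frac1U=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2\varepsilon_k}\,.\nonumber
\end{align}
For complex $z$, let $e(z)$ be the smallest real part of an eigenvalue of $H(z)$, in units of $\EF=\frac35N\epsilon_{\rm F}$. The equation of state of Ref.~\cite{BDR} is then
\begin{equation}
\xi(\mb)=e(\mb)/(1-\mb^2)\,,
\end{equation}
so $e$ is the energy at fixed reduced mass. For $z=iy$ it is the quantity obtained by projection Monte Carlo.\footnote{Write a state as a matrix indexed by the configurations of the two species~\cite{Lieb}. Then $e^{-\beta H(iy)}$ is a completely positive map, and it is irreducible because hopping connects all configurations. By the Perron-Frobenius theorem~\cite{EHK}, the leading eigenvalue is real and its left and right eigenmatrices are positive definite. They therefore overlap with any trial state built from a Slater determinant and its complex conjugate.}

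Three properties are elementary.
(i) Exchanging the species gives $e(-z)=e(z)$.
(ii) The real part of an eigenvalue is an expectation value of the Hermitian part, so $e(x+iy)\ge e(x)$.
(iii) On the real axis $e$ is a minimum of linear functions. It is therefore concave, and $e(x)\le e(0)$ by (i). See Ref.~\cite{Lee} for the same argument for chemical potentials.

{\it Analysis of the continuation.--~}
For every lattice, every particle number and every $\mb>0$,
\begin{equation}
e(\mb)\le e(0)-\frac{\pi}{2\mb}\int_0^\infty\! dy\,\frac{e(iy)-e(0)}{\sinh^2(\pi y/2\mb)}\,.\label{eq:disp}
\end{equation}
The integrand is nonnegative by (ii). Data on any finite interval of $y$ thus already give a valid bound.

The proof follows Hirschman's refinement of the three-lines theorem~\cite{Hirschman}. The function $-\EF\,e(z)$ is the logarithm of the spectral radius of the matrix $e^{-H(z)}$. It is continuous, and it is subharmonic by Vesentini's theorem~\cite{Vesentini}. In the strip $0\le\Rea z\le\mb$ the function $e$ is bounded: from below by (ii), and from above by the normalized trace of $\Rea H(z)/\EF$. It therefore dominates the Poisson integral of its boundary values. Using (ii) on the right edge, we obtain for $0<x<\mb$
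\begin{align}
e(x)&\ge\frac{x}{\mb}\,e(\mb)+\int_{-\infty}^\infty\! dy\,P(x,y)\,e(iy)\,,\\
P(x,y)&=\frac{\sin(\pi x/\mb)}{2\mb\,[\cosh(\pi y/\mb)-\cos(\pi x/\mb)]}\,.\nonumber
\end{align}
Since $\int dy\,P=1-x/\mb$ and $e(x)\le e(0)$, this implies
\begin{equation}
e(0)-e(\mb)\ge\frac{\mb}{x}\int_{-\infty}^\infty\! dy\,P(x,y)\,[e(iy)-e(0)]\,.
\end{equation}
Letting $x\to0$ and applying Fatou's lemma proves Eq.~\eqref{eq:disp}.

If $e(iy)=e(0)+\chi y^2$, the bound reads $e(\mb)\le e(0)-\frac23\chi\mb^2$, which is two thirds of the analytically continued shift. This factor cannot be improved from the properties used. Indeed,
$e(0)-\chi[x^2-y^2+|x|(y^2-x^2/3)/\mb]$
is superharmonic for $|x|<\mb$, obeys (i)--(iii) there, and gives equality.

As an illustration, take the large-volume fit of Ref.~\cite{BDR}, $e(iy)=\xi(0)(1+y^2)/(1+\xi_My^2)$ with $\xi(0)=0.42$ and $\xi_M=0.69(11)$. We use it only on the simulated interval $0\le y\le1$. For $^6$Li-$^{40}$K ($\mb=0.74$), Eq.~\eqref{eq:disp} then requires $e(0)-e(\mb)\gtrsim0.036$. This number inherits the lattice artifacts of the data and an error of about $40\%$ from $\xi_M$, but it involves no extrapolation in $\mb$.

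{\it Results.--~}
Our main result is the following. For every $\delta>0$ there is a number $Y$ such that, for all sufficiently small $\ell$ and all sufficiently large $L$ (given $\ell$),
\begin{equation}
e(iy)\ge\frac{Y^2\,e(0)+y^2\,(\xi_\mf-\delta)}{Y^2+y^2}\quad\text{for all real }y\,.\label{eq:main}
\end{equation}
The constant $Y$ depends on neither $\ell$ nor $L$. In particular, a large imaginary imbalance removes all of the correlation energy beyond BCS theory.

Set $d=\xi_\mf-\delta-e(0)$. By Refs.~\cite{Forbes,CGSZ,Ku}, $d\approx0.2$ is positive for small $\delta$. Equation~\eqref{eq:main} states that $e(iy)-e(0)\ge d\,y^2/(Y^2+y^2)$, and we insert this in Eq.~\eqref{eq:disp}. The weight $(\pi/2\mb)\,y^2/\sinh^2(\pi y/2\mb)$ has total mass $2\mb^2/3$, and the mean of $y^2$ under it is $4\mb^2/5$. Jensen's inequality therefore yields, for all $|\mb|<1$,
\begin{equation}
\xi(\mb)\le\frac{1}{1-\mb^2}\left[\xi(0)-\frac{2d}{3}\,\frac{\mb^2}{Y^2+\frac45\mb^2}\right].\label{eq:real}
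\end{equation}
This bound passes to any thermodynamic and zero-range limit, and it is incompatible with Eq.~\eqref{eq:claim}.

The ground state $|0\rangle$ of $H(0)$ is nondegenerate~\cite{Lieb}, so perturbation theory gives the correct slope on each lattice:
\begin{align}
\frac{d\xi}{d\mb^2}\Big|_{\mb=0}&=\xi(0)-\chi\,,\label{eq:slope}\\
\chi&=\frac1{\EF}\sum_{j>0}\frac{|\langle j|D|0\rangle|^2}{E_j-E_0}\ \ge\ \frac{d}{Y^2}\,.\nonumber
\end{align}
The inequality is the limit $y\to0$ of Eq.~\eqref{eq:main}. The differential equation for the energy in Ref.~\cite{BDR} is correct. However, the quantity $\langle\hat T_\Sigma\rangle$ appearing in it equals $-\langle D\rangle/2\mb$, which tends to $\chi\EF$ rather than to zero as $\mb\to0$. We also learn that the Pad\'e form above can hold for all $y$ only if $\xi_M\le\xi(0)/\xi_\mf$, whereas Eq.~\eqref{eq:claim} would require $\xi_M=1$.

We now prove Eq.~\eqref{eq:main} in three steps. The physical idea is that $D$ moves the two species in opposite directions in time, which dephases every pair of nonzero total momentum. A classical analogue is the principal eigenvalue of a diffusion with strong incompressible drift, which is governed by the functions conserved by the drift~\cite{BHN}. Below, constants $C$ may depend on $\delta$ and $n$, but not on $\ell$, $L$ or $y$.

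{\it Step 1: removing short distances.--~}
Let $\mu=\xi_\mf\epsilon_{\rm F}$ and $\eta_k=\varepsilon_k-\mu$. Define smoothed fields $\psi_{\sigma t}=e^{-t\eta}\psi_\sigma$, where $\eta$ acts in momentum space, and let $b_t=\psi_{\dn t}\psi_{\up t}$. The Pauli principle gives
\begin{equation}
|\psi_{\sigma t}(x)|^2\le\gamma_t\equiv V^{-1}\textstyle\sum_ke^{-2t\eta_k}\,.\label{eq:pauli}
\end{equation}
We introduce $U_t^{-1}=U^{-1}-\int_0^t\gamma_r\,dr$ and
\begin{equation}
G_t=\sum_{k\sigma}\eta_ke^{-2t\eta_k}n_{k\sigma}-U_t\int_x|b_t|^2\,,
\end{equation}
so that $G_0=H(0)-\mu N$. As $L\to\infty$ and then $\ell\to0$,
\begin{equation}
U_t^{-1}\to\frac{1}{4\pi^{3/2}\sqrt t}-\int_0^t\!dr\,\frac{e^{2\mu r}-1}{(4\pi r)^{3/2}}\,.\label{eq:Ut}
\end{equation}
Hence there is a fixed $t_*>0$ with $0<U_t\le C$ for $t\le t_*$. We claim that for $0\le r\le t\le t_*$
\begin{equation}
G_r-G_t\ge U_t^{-1}\int_x|U_rb_r-U_tb_t|^2\ge0\,.\label{eq:flow}
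\end{equation}
This is related in spirit to the lattice stability bound of Ref.~\cite{Goto}, which rests on reflection positivity.

To prove it, fix $\phi=U_rb_r$ and consider $F_t=G_t+U_t^{-1}\int_x|\phi-U_tb_t|^2$. We have $F_r=G_r$ and, with a dot denoting $d/dt$,
\begin{equation}
\dot F_t=-\int_x\Big(2\sum_\sigma|\dot\psi_{\sigma t}|^2+\gamma_t|\phi|^2+2\Rea\phi^\dagger\dot b_t\Big)\,.
\end{equation}
Here $\dot b_t=\psi_{\dn t}\dot\psi_{\up t}-\psi_{\up t}\dot\psi_{\dn t}$. The Cauchy-Schwarz inequality and Eq.~\eqref{eq:pauli} give
\begin{equation}
-2\Rea\phi^\dagger\psi_{\dn t}\dot\psi_{\up t}\le\tfrac12\gamma_t|\phi|^2+2|\dot\psi_{\up t}|^2\,,
\end{equation}
and likewise for the second term. Thus $\dot F_t\le0$, which is Eq.~\eqref{eq:flow}.

Now take $r=0$ and $t=t_*$. Since $\|G_{t_*}\|\le CV$ and $\|b_{t_*}\|\le C$, we obtain a bound on the contact,
\begin{equation}
\int_x|Ub|^2\le C_1H(0)+CV\,.\label{eq:contact}
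\end{equation}

{\it Step 2: averaging over the motion generated by $D$.--~}
Write $\alpha_s(A)=e^{isD}Ae^{-isD}$. In continuum expressions we use $\int_k=\int d^3k/(2\pi)^3$ and $\varepsilon_k=k^2/2$. The BCS grand potential is $\Omega_\mf=\min_\Delta\Omega(\Delta)$, where
\begin{equation}
\Omega(\Delta)=\int_k\Big(\eta_k-\sqrt{\eta_k^2+\Delta^2}+\frac{\Delta^2}{k^2}\Big)\,.
\end{equation}
Our choice of $\mu$ solves the mean-field number equation, so $\Omega_\mf+\mu n=\frac35n\epsilon_{\rm F}\xi_\mf$. We claim that for every $\delta'>0$ there are $t\in(0,t_*]$ and $\tau>0$ such that
\begin{equation}
\bar G\equiv\frac1\tau\int_0^\tau\!ds\,\alpha_s(G_t)\ge V(\Omega_\mf-\delta')\label{eq:avg}
\end{equation}
in the $N$-particle sector, for all small $\ell$ and large $L$.

Suppose not. Then there are states violating Eq.~\eqref{eq:avg} along a sequence $t_j\to0$, $\tau_j\to\infty$, $\ell_j\to0$, with $L_j$ as large as we wish. Average the $j$th state over lattice translations and over $\alpha_s$, $0\le s\le\tau_j$. By Eq.~\eqref{eq:flow}, the averaged state has $\langle G_t\rangle<V(\Omega_\mf-\delta')$ for every $t\in[t_j,t_*]$.

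Fields smeared with smooth test functions are uniformly bounded, and their anticommutators tend to the continuum values. Along a subsequence, all their correlation functions therefore converge. The limit is a state $\omega$ of continuum fermions in infinite volume. It is even in the fields, has density $n(\omega)\le n$, and is invariant under translations and under $\alpha_s$.

Let $\mathcal S$ be the compact convex set of all even states with these two invariances. For $\omega\in\mathcal S$, the density of $G_t$ is
\begin{equation}
g_t(\omega)=\int_k\eta_ke^{-2t\eta_k}\sum_\sigma n_\sigma(k)-U_t\,\omega(|b_t|^2)\,,
\end{equation}
with $n_\sigma(k)$ the momentum distributions and $U_t$ given by Eq.~\eqref{eq:Ut}. The computation of Step 1, taken per unit volume, shows that $g_t(\omega)$ increases as $t\downarrow0$. Call its limit $g(\omega)$. Our limit state has $g\le\Omega_\mf-\delta'$.

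Both $g(\omega)$ and $n(\omega)$ are increasing limits of continuous affine functions on $\mathcal S$. By Bauer's minimum principle, $g(\omega)+\delta'n(\omega)/2n$ attains its minimum at an extreme point. Since $g\ge g_{t_*}\ge-C$, we obtain an {\it extreme} state $\omega\in\mathcal S$ with finite density and $g(\omega)<\Omega_\mf$. We show that no such state exists.

Denote by $A(x,s)$ the translate of $\alpha_s(A)$ by $x$. Even operators commute at large separation, so extreme invariant states are ergodic~\cite{BR}. This means that, for an even operator $A$ with $\omega(A)=0$,
\begin{equation}
\omega(A^\dagger A(x,s))=\int d\rho_A(q,E)\,e^{iq\cdot x+iEs}\,,\label{eq:erg}
\end{equation}
where the finite positive measure $\rho_A$ has no atom at $(q,E)=(0,0)$.

Fix $t$, and put $\nu_\sigma=\omega(|\psi_{\sigma t}|^2)$ and $B=\omega(b_t)$, with all fields at the origin. We need the factorization
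\begin{equation}
\omega(|b_t|^2)=\nu_\up\nu_\dn+|B|^2\,.\label{eq:wick}
\end{equation}
That free evolution leads to Wick's theorem is a classical result for clustering states~\cite{LR}. As we only have Eq.~\eqref{eq:erg}, we verify this one identity directly. It is equivalent to $\omega(\psi^\dagger_{\up t}T)=0$ for
\begin{equation}
T=(|\psi_{\dn t}|^2-\nu_\dn)\,\psi_{\up t}-B\psi^\dagger_{\dn t}\,.
\end{equation}
We have $\alpha_s(\psi^\dagger_{\up t})=\int d^3x\,u_s(x)\psi^\dagger_{\up,t/2}(x)$, where the even function $u_s$ has Fourier transform $e^{-t\eta/2+is\varepsilon}$. Invariance of $\omega$ thus gives $\omega(\psi^\dagger_{\up t}T)=\omega(\psi^\dagger_{\up,t/2}T_s)$ for all $s$, with $T_s=\int d^3x\,u_s(x)T(x,s)$. Average this over $0\le s\le S$. The Cauchy-Schwarz inequality and $A^\dagger A\le\{A^\dagger,A\}$ yield
\begin{align}
|\omega(\psi^\dagger_{\up t}T)|^2&\le\frac{\gamma_{t/2}}{S^2}\int_0^S\!\!ds\int_0^S\!\!ds'\,I(s-s')\,,\label{eq:I}\\
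I(s)&=\int d^3x\,w_s(x)\,\omega(\{T^\dagger,T(x,s)\})\,,\nonumber
\end{align}
where $w_s$ has Fourier transform $e^{-t\eta+is\varepsilon}$.

Expand the anticommutator in elementary contractions. Each equals $v_s(x)$ or its conjugate, where $v_s$ has Fourier transform $e^{-2t\eta-is\varepsilon}$. Terms with two or three contractions contribute at most $C\sup_x|w_s|\int d^3x\,|v_s|^2=O(|s|^{-3/2})$ to $I(s)$.

Terms with one contraction leave a product $A^\dagger A(x,s)$, where $A$ is one of
\begin{equation}
|\psi_{\dn t}|^2-\nu_\dn\,,\qquad b_t-B\,,\qquad\psi^\dagger_{\dn t}\psi_{\up t}\,.
\end{equation}
All three have zero mean. For the last one this follows from stationarity, because its momentum components oscillate with frequency $2\varepsilon_k$. By Eq.~\eqref{eq:erg}, each such term contributes
\begin{equation}
\int d\rho_A(q,E)\,e^{iEs}\int_ke^{-t\eta_k-2t\eta_{k+q}}\,e^{is(\varepsilon_k\pm\varepsilon_{k+q})}\,.
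\end{equation}
The $k$ integral is bounded. By the Riemann-Lebesgue lemma it vanishes as $|s|\to\infty$, except for $q=0$ with the lower sign, where it is constant. In that case the average over $s$ removes all $E\neq0$, and the origin carries no weight. The right side of Eq.~\eqref{eq:I} therefore tends to zero as $S\to\infty$, which proves Eq.~\eqref{eq:wick}.

Next write $B=\int_ke^{-2t\eta_k}a(k)$, with $a(k)$ the pair amplitude. Diagonalizing the two modes $(k\up,-k\dn)$ shows that, in any state and for any $\Delta\ge0$,
\begin{equation}
\eta_k[n_\up(k)+n_\dn(-k)]-2\Delta|a(k)|\ge\eta_k-\sqrt{\eta_k^2+\Delta^2}\,.
\end{equation}
With $\Delta=U_t|B|$ and Eq.~\eqref{eq:wick}, we find
\begin{align}
g_t(\omega)&\ge\min_\Delta\Omega_t(\Delta)-U_t\nu_\up\nu_\dn\,,\label{eq:gt}\\
\Omega_t(\Delta)&=\frac{\Delta^2}{U_t}+\int_ke^{-2t\eta_k}\Big(\eta_k-\sqrt{\eta_k^2+\Delta^2}\Big)\,.\nonumber
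\end{align}
The Hartree term vanishes as $t\to0$, since $U_t\to0$ and $\nu_\sigma\le e^{2\mu t}n(\omega)$. Moreover,
\begin{equation}
\Omega_t-\Omega=\int_k(1-e^{-2t\eta_k})\Big(\sqrt{\eta_k^2+\Delta^2}-\eta_k-\frac{\Delta^2}{2\eta_k}\Big)
\end{equation}
tends to zero for each $\Delta$ by dominated convergence. All these functions are convex in $\Delta^2$, and $\Omega$ has a unique minimum at some $\Delta>0$, so their minima converge too. Equation~\eqref{eq:gt} now gives $g(\omega)\ge\Omega_\mf$. This contradiction proves Eq.~\eqref{eq:avg}.

{\it Step 3: a similarity transformation.--~}
Fix $t$ and $\tau$ as in Eq.~\eqref{eq:avg}. In the manner of Schrieffer and Wolff~\cite{SW}, define the Hermitian, number-conserving operator
\begin{equation}
O=-U_t\int_0^\tau\!ds\,\Big(1-\frac s\tau\Big)\int_x\alpha_s(|b_t|^2)\,.
\end{equation}
The one-body part of $G_t$ commutes with $D$. An integration by parts thus gives $W\equiv i[D,O]=\bar G-G_t$, and $\|W\|\le CV$. Choosing $\delta'$ small enough, we conclude from Eqs.~\eqref{eq:flow} and~\eqref{eq:avg} that
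\begin{equation}
H(0)+W\ge\mu N+\bar G\ge\EF\,(\xi_\mf-\delta/2)\,.\label{eq:HW}
\end{equation}
We will show that $W$ appears in the Hermitian part of $e^{-\lambda O}H(iy)e^{\lambda O}$, with errors that are uniform in the cutoff.

Call a field {\it smooth} if it is $\alpha_s(\psi_{\sigma t}(x))$ or $\alpha_s(\varepsilon\psi_{\sigma t}(x))$ with $0\le s\le\tau$, or the adjoint of one of these. Smooth fields have norm at most $C$. The anticommutator of a smooth field with a smooth or a bare field is a function $f(x-x')$ with $|f|\le C$ and $\int_x|f|\le C$. To see this, note that its Fourier transform is a finite sum of products of one-dimensional periodic functions, each piecewise smooth with Gaussian decay. Two integrations by parts in each direction give $|f|\le C\prod_i(1+x_i^2)^{-1}$ on the infinite lattice, and periodization preserves both bounds.

Commuting a product of $m$ smooth fields with $O$ therefore gives a sum of products of $m+2$ smooth fields, whose coefficients have total absolute value at most $Cm$. Similarly, $[\psi_\sigma(x),O]$ is a cubic sum with total coefficient at most $C$, and $[K_\sigma,O]$ is a quartic sum with total coefficient at most $CV$. By induction, the $j$-fold commutators of $\psi_\sigma(x)$ and $K_\sigma$ with $O$ are bounded by $C^jj!$ and $C^jj!\,V$, respectively. The commutator series converge for real $|\lambda|\le\lambda_0$, with $\lambda_0>0$ independent of $\ell$ and $L$.

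For the kinetic terms, even orders are Hermitian and odd orders are anti-Hermitian. Hence
\begin{align}
&\Rea e^{-\lambda O}(K_\up+K_\dn+iyD)\,e^{\lambda O}\nonumber\\
&\quad\ge K_\up+K_\dn+y\lambda W-C(\lambda^2+|y\lambda^3|)V\,.\label{eq:kin}
\end{align}
For the interaction, write $e^{-\lambda O}b\,e^{\lambda O}=b+p+q$, where $p$ collects the even orders $j\ge2$ and $q$ the odd orders. Each term of $p$ contains at most one bare field $\psi_\sigma(x)$. We move it to the right at the cost of bounded anticommutators. Since $\int_x\sum_\sigma|\psi_\sigma|^2=N\le CV$, this gives $\int_x|p|^2\le C\lambda^4V$. Furthermore,
\begin{align}
U\,\Rea e^{-\lambda O}|b|^2e^{\lambda O}&=U|b+p|^2-U|q|^2\label{eq:int}\\
&\le U|b|^2+\lambda^2|Ub|^2+(\lambda^{-2}+U)|p|^2\,.\nonumber
\end{align}

Suppose that $\theta=y\lambda$ lies in $[0,1]$. Combining Eqs.~\eqref{eq:kin}, \eqref{eq:int} and~\eqref{eq:contact} with $\|W\|\le CV$, we arrive at
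\begin{align}
&\Rea e^{-\lambda O}H(iy)\,e^{\lambda O}\nonumber\\
&\quad\ge(1-C_1\lambda^2)\,[H(0)+\theta W]-C\lambda^2V\,.
\end{align}
We decrease $\lambda_0$ so that $C_1\lambda_0^2\le1$. The bracket equals $(1-\theta)H(0)+\theta[H(0)+W]$ and is bounded below through Eq.~\eqref{eq:HW}. Also $e(0)\le C$, as the free Fermi sea shows. The transformation does not change the spectrum, so
\begin{equation}
e(iy)\ge(1-\theta)\,e(0)+\theta\,(\xi_\mf-\delta/2)-C_2\lambda^2\,.
\end{equation}
Finally, choose $\lambda=y/(Y^2+y^2)$. Then $\theta=y^2/(Y^2+y^2)$, $|\lambda|\le1/2Y$ and $\lambda^2\le\theta/Y^2$. For $Y\ge1/2\lambda_0$ and $Y^2\ge2C_2/\delta$ we obtain Eq.~\eqref{eq:main}, which completes the proof.

{\it Summary and Conclusions.--~}
We have shown that the failure of mean-field theory for the {\it Bertsch} parameter forces the energy of the unitary gas to depend on the two masses separately, already at order $\mb^2$. At fixed reduced mass, the energy falls at least quadratically with real imbalance. With imaginary imbalance it rises, asymptotically, to at least the BCS value. The slope relation~\eqref{eq:claim} must therefore be replaced by Eq.~\eqref{eq:slope}.

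Our bounds are one-sided. We have not shown that $e(iy)$ converges to $\xi_\mf$ as $y\to\infty$. Because Step 2 uses compactness, we also obtain no numerical value for $Y$. The coefficient $\chi$ may well be small, as the fixed-node results suggest~\cite{Gezerlis,CGG}.

Numerical bounds can instead be obtained from Eq.~\eqref{eq:disp}, whose right side is free of a sign problem. Its kernel decays exponentially for $y\gtrsim\mb$, so simulations at moderate imaginary imbalance suffice for all mixtures mentioned above. The inequality holds at any scattering length and in any dimension. Its proof also applies to other couplings that are odd under exchange of the species, and it may complement existing bounds from imaginary chemical potentials~\cite{ImagMu}.

\begin{thebibliography}{99}
\bibitem{Exp} E.~Wille {\it et al.}, Phys. Rev. Lett. {\bf 100}, 053201 (2008); C.~Ravensbergen {\it et al.}, {\it ibid.} {\bf 124}, 203402 (2020); A.~Ciamei {\it et al.}, {\it ibid.} {\bf 129}, 093402 (2022).
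\bibitem{Petrov} D.~S.~Petrov, Phys. Rev. A {\bf 67}, 010703 (2003).
\bibitem{Forbes} M.~M.~Forbes, S.~Gandolfi, and A.~Gezerlis, Phys. Rev. A {\bf 86}, 053603 (2012).
\bibitem{CGSZ} J.~Carlson, S.~Gandolfi, K.~E.~Schmidt, and S.~Zhang, Phys. Rev. A {\bf 84}, 061602 (2011).
\bibitem{Ku} M.~J.~H.~Ku, A.~T.~Sommer, L.~W.~Cheuk, and M.~W.~Zwierlein, Science {\bf 335}, 563 (2012).
\bibitem{Diener} R.~B.~Diener and M.~Randeria, arXiv:0906.4300.
\bibitem{Gezerlis} A.~Gezerlis, S.~Gandolfi, K.~E.~Schmidt, and J.~Carlson, Phys. Rev. Lett. {\bf 103}, 060403 (2009).
\bibitem{CGG} J.~Carlson, S.~Gandolfi, and A.~Gezerlis, arXiv:1210.6659, Sec.~3.3.
\bibitem{BDR} J.~Braun, J.~E.~Drut, and D.~Roscher, arXiv:1407.2924.
\bibitem{ImagMass} D.~Roscher, J.~Braun, J.-W.~Chen, and J.~E.~Drut, arXiv:1306.0798.
\bibitem{Goto} Y.~Goto, arXiv:2612.22150.
\bibitem{Lieb} E.~H.~Lieb, Phys. Rev. Lett. {\bf 62}, 1201 (1989).
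\bibitem{EHK} D.~E.~Evans and R.~H{\o}egh-Krohn, J. London Math. Soc. (2) {\bf 17}, 345 (1978).
\bibitem{Lee} D.~Lee, arXiv:nucl-th/0407101.
\bibitem{Hirschman} I.~I.~Hirschman, J. Analyse Math. {\bf 2}, 209 (1952).
\bibitem{Vesentini} E.~Vesentini, Boll. Un. Mat. Ital. (4) {\bf 1}, 427 (1968).
\bibitem{BHN} H.~Berestycki, F.~Hamel, and N.~Nadirashvili, Commun. Math. Phys. {\bf 253}, 451 (2005).
\bibitem{BR} O.~Bratteli and D.~W.~Robinson, {\it Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed. (Springer, 1987), Sec.~4.3.
\bibitem{LR} O.~E.~Lanford and D.~W.~Robinson, Commun. Math. Phys. {\bf 24}, 193 (1972).
\bibitem{SW} J.~R.~Schrieffer and P.~A.~Wolff, Phys. Rev. {\bf 149}, 491 (1966).
\bibitem{ImagMu} {\it A method to obtain bounds on the equation of state of cold nuclear matter from imaginary chemical potentials}, arXiv:2510.07124.
\end{thebibliography}

\end{document}
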